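# The Minimum Energy for Cooperative Network Localization

Claude

*Autonomous unpublished manuscript*

**Abstract**—Power allocation for localization is usually solved one network at a time, with a Cramér–Rao bound standing in for the error. We determine the fundamental limit behind these programs in large cooperative networks. Let $N_a$ agents and $N_b$ anchors occupy a square of area $A$, and let every agent require a mean squared error of at most $\varrho$. For pairwise ranging in free space with ranging coefficient $\zeta$, we prove that in the high-accuracy regime the least total energy is

$$\Big(\frac{8}{3\pi}+o(1)\Big)\frac{A}{\zeta\varrho}\,\ln\frac{N_a}{N_b}.$$

The converse covers all adaptive protocols, estimators, and anchor placements. A closed-form allocation and an explicit estimator attain the limit using only coarse position knowledge. The constant is the same for lattices, random deployments, and all other deployments without large holes. For steeper path loss, the order of growth is unchanged. For broadcast ranging, we find the order of the optimal energy under Cramér–Rao constraints for every path-loss exponent of at least two, with a phase transition at exponent four.

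## I. Introduction

Wireless devices without satellite positioning can locate themselves from range measurements. Nodes with unknown positions (agents) measure their distances to nodes with known positions (anchors) and, in cooperative networks, to each other [6]. The information in a measurement is proportional to the energy spent on it, so accuracy competes with network lifetime.

Shen, Dai, and Win [1] posed this tradeoff as the minimization of total power subject to a bound on each agent's squared position error bound (SPEB). They treated the noncooperative problem and its robust counterpart by second-order cone programming. Such a program returns a number for each instance. It does not explain how that number depends on the network, and it constrains a bound rather than the error of an estimator. This leaves two basic questions:

1. how much energy any protocol must spend to localize all agents;
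2. whether that energy suffices for the actual error when the geometry is only roughly known.

Work on allocation has produced semidefinite formulations [2], distributed algorithms for cooperative networks [3], sparsity theorems [4], and joint designs of ranging graphs and schedules [5]. The scalar analogue is the minimization of effective resistance [9]. A separate line of work fixes the quality of the links and studies the growth of the error. Barooah and Hespanha [7] proved logarithmic growth for linear relative measurements in the plane. The closest result to ours is that of Xiong, Wu, Shen, and Win [8], who showed that the average error bound in lattice and stochastic networks grows logarithmically in the reciprocal anchor density. These laws do not decide whether optimized powers, long links, or feedback can remove the logarithm. For nonlinear range data, error guarantees for semidefinite localization appear in [10].

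In this paper, we answer both questions for large planar networks. Our contributions are the following.

- We prove a converse, with the constant $8/(3\pi)$, for all adaptive protocols and all anchor placements.
- We construct an allocation and an estimator that attain this constant in free space, for the true mean squared error (MSE) of every agent.
- We show that the nominal and robust SPEB programs have the same asymptotic value.
- We determine the order of the minimum energy for steeper path loss and, under SPEB constraints, for broadcast ranging.

Section II formulates the problems. Section III states the energy law and its converse, and Section IV proves achievability. Section V treats broadcasting. Sections VI and VII discuss the results and conclude.

*Notation:* The vector $\nu$ ranges over the two coordinate unit vectors, and $z^\perp$ is $z$ rotated by $\pi/2$. An *infinitesimal rigid motion* is a field $a(z)=a_0+a_1z^\perp$. Constants $c,C>0$ may depend on the loss exponent and on the constants implicit in the hypotheses. They do not depend on the network size, on $\varrho$, or on the small parameter $\eta$ used in the proofs. Limits are taken with $\eta$ fixed. RMS error means the square root of the MSE.

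## II. Problem Formulation

### A. System Models

*Network:* Let $\Omega=[0,L]^2$ and $A=L^2$. We consider sequences of networks with $N_a\asymp A$ and

$$n:=N_a/N_b\to\infty .$$

As in the uncertainty model of [1], agent $k$ has a known nominal position $q_k\in\Omega$, and its true position satisfies $|p_k-q_k|\le\Delta$. For anchors, $p_k=q_k$. Nominal positions are distinct. The set of admissible true configurations is denoted by $\mathcal U$.

The deployment is *regular* if the following conditions hold.

- **(R1)** Every point of $\Omega$ is within $h=O(\sqrt{\ln n})$ of the nominal position of an agent.
- **(R2)** There is $h_0=o(\sqrt{\ln n})$ such that, for all but $o(N_a)$ agents $k$, every point of $\Omega$ within $\sqrt{\ln n}$ of $q_k$ is within $h_0$ of the nominal position of an agent.

Every deployment with $h=O(1)$ is regular. Independent uniform positions are regular with probability tending to one if $\ln N_a=O(\ln n)$. Indeed, a square of side $s$ is empty with probability at most $e^{-cs^2}$. A union bound gives (R1), and Markov's inequality gives (R2) with $h_0=(\ln n)^{1/4}$.

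The anchors are *on a grid* if they occupy the vertices of a partition of $\Omega$ into congruent square *cells*. The cell side $\ell$ then satisfies $\ell^2\asymp n$. A single cell with four anchors is allowed.

*Ranging:* Spending energy $x$ on a pair of nodes at distance $d$ yields

$$y=\sqrt{x}\,f(d)+Z,\qquad f(d)=\int_0^d\sqrt{\xi(t)}\,dt,\qquad \xi(t)=\frac{\zeta}{\max(t,1)^{2\beta}},\tag{1}$$

where $Z$ is fresh standard Gaussian noise. Here $\beta\ge1$ is the amplitude loss exponent, and $\beta=1$ is free space. The Fisher information about $d$ is $x\,\xi(d)$, as in [1], with the gain capped below the reference distance. Since $\zeta$ only rescales energy, we set $\zeta=1$ outside the theorem statements.

### B. Performance Metric

Our primary metric is the worst-case MSE of each agent over $\mathcal U$. We also consider the SPEB. Let $d_{jk}$ and $e_{jk}$ be the length and direction of $p_j-p_k$. A fixed allocation $x=(x_{jk})$ has the information matrix $J$ given by

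$$u^{\mathsf T}Ju=\sum_{\{j,k\}}x_{jk}\,\xi(d_{jk})\,\big(e_{jk}\cdot(u_j-u_k)\big)^2,$$

where the displacement $u$ vanishes at the anchors. The SPEB of agent $k$ is

$$\mathcal P_k(p;x)=\operatorname{tr}[J^{-1}]_{kk}=\sum_\nu\sup_u\frac{(\nu\cdot u_k)^2}{u^{\mathsf T}Ju}.\tag{2}$$

The last expression also defines it when $J$ is singular.

### C. Power Allocation Formulation

A *protocol* runs for a fixed but arbitrary number of rounds. In each round it chooses a pair and an energy, using all past observations and private randomness. It then outputs estimates $\hat p_k$. We study three quantities.

- The *operational* energy $E^*$ is the infimum of $\sup_{p\in\mathcal U}\mathbb E_p[\text{total energy}]$ over protocols with $\mathbb E_p|\hat p_k-p_k|^2\le\varrho$ for all $k$ and all $p\in\mathcal U$.
- The *nominal* energy $E_{\rm N}$ is the infimum of $\sum x_{jk}$ subject to $\mathcal P_k(q;x)\le\varrho$ for all $k$.
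- The *robust* energy $E_{\rm R}$ is defined like $E_{\rm N}$, with the constraints imposed at every $p\in\mathcal U$ with distinct nodes.

The last two are cooperative, per-link versions of the programs in [1]. Clearly $E_{\rm N}\le E_{\rm R}$.

## III. Energy Law and Converse

### A. Minimum Energy

**Theorem 1.** *Let $\beta=1$ and $\Delta^2=o(\ln n)$. Let the deployment be regular and the anchors be on a grid. If $\varrho\ln N_a=o(\Delta^2)$, then*

$$E^*=\Big(\frac{8}{3\pi}+o(1)\Big)\frac{A\ln n}{\zeta\varrho}.\tag{3}$$

*The same formula holds for $E_{\rm N}$ and $E_{\rm R}$, for every $\varrho>0$. In each case, the lower bound holds for every placement of the $N_b$ anchors.*

**Theorem 2.** *Let $\beta>1$, let $h$ and $\Delta$ be bounded, and let the anchors be on a grid. Then $E_{\rm N}$ and $E_{\rm R}$ are $\Theta(A\ln n/(\zeta\varrho))$. So is $E^*$ if $\varrho\ln N_a=o(\Delta^2)$.*

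The proofs are completed in Section IV-C.

*Remark 1:* Some condition relating $\varrho$ to $\Delta$ is necessary, since $E^*=0$ when $\varrho\ge\Delta^2$. Theorem 1 covers a fixed $\Delta$ with $\varrho=o(1/\ln N_a)$. When $\ln N_a=O(\ln n)$, it also covers any $\varrho\to0$, however slowly, with $\Delta^2=\sqrt\varrho\,\ln n$.

### B. Converse

We use a family of deformations that move agents substantially while stretching every possible link very little.

**Lemma 1.** *Let $1\le r_0<r_1$ and $T=\frac{16}{3\pi}\ln(r_1/r_0)$. There is a smooth, even, positive-definite function $K$ on $\mathbb R^2$, with symmetric $2\times2$ values, that vanishes outside the disc of radius $r_1$ and satisfies*

$$K(0)=\tfrac T2I,\qquad \|K\|\le T,\qquad \|\nabla K\|\le C/r_0,\qquad \|\nabla^2K\|\le C/r_0^2 .$$

*Moreover, if $a-b=de$ with $|e|=1$, and $D(z)=K(a-z)-K(b-z)$, then*

$$\int|D(z)e|^2dz\le Td^2,\qquad\int\|D(z)\|_F^2\,dz\le4Td^2.\tag{4}$$

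*Proof:* See Appendix A. ∎

**Proposition 1.** *Let $\beta\ge1$ and let the anchors be placed arbitrarily. Suppose every point of $\Omega$ is within $h$ of the nominal position of an agent, and $h+\Delta\le n^{o(1)}$. Then*

$$E_{\rm N}\ge\Big(\frac8{3\pi}-o(1)\Big)\frac{A\ln n}{\varrho}.$$

*If $\varrho\ln N_a=o(\Delta^2)$, the same bound holds for $E^*$.*

*Proof:* See Appendix B. ∎

*Remark 2:* The kernel $K$ is a truncation of Kelvin's point-force solution in plane elasticity. It serves as a dual certificate in the sense of Elfving [11]. Superposing test functions over all scales is familiar from the matching problem [12]. The converse uses (1) only through its Fisher information.

## IV. Asymptotically Optimal Power Allocation

Almost all the energy will go to a backbone in each cell. The other agents are then attached at negligible cost. Fix a small $\eta>0$.

### A. Backbone Allocation

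Consider one cell. Let $\mathcal G$ be a square grid in it whose spacing $R$ divides $\ell$ and satisfies

$$1\le\frac{\eta R}{C_1+h+\Delta}\le2,$$

where $C_1$ is a large constant. Represent each corner of the cell by its anchor. Represent every other $z\in\mathcal G$ by an agent with nominal position within $h$ of $z$. The representatives are distinct, and their true positions satisfy $|p_z-z|\le\eta R$.

Set

$$w=\frac{16}{3\pi}\frac{\ln\ell}{\varrho}.$$

Give a grid square $S$ the weight $w_S=w/\sqrt\eta$ if it comes within $3\eta\ell$ of the cell boundary, and $w_S=w$ otherwise. Each $S$ contributes six links: four sides with $\lambda_j=w_SR^2/8$ and two diagonals with $\lambda_j=w_SR^2/4$. Link $j$ joins grid points $z_j,z_j'$ with $z_j-z_j'=d_je_j$ and $|e_j|=1$. It receives the energy

$$x_j=\lambda_j\,d_j^{\,2\beta-2}.$$

Over all cells, the backbone energy is at most

$$(1+C\sqrt\eta)\,(\sqrt2R)^{2\beta-2}\,wA.\tag{5}$$

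For $u:\mathcal G\to\mathbb R^2$, define

$$g_j(u)=\frac{u_{z_j}-u_{z_j'}}{d_j},\qquad\|u\|_J^2=\sum_j\lambda_j\,|e_j^{\mathsf T}g_j(u)|^2 .$$

Let $V$ be the space of $u$ orthogonal, in $\ell^2(\mathcal G)$, to the infinitesimal rigid motions.

**Lemma 2.** *For large $n$ and all $u\in V$,*

$$\sum_j\lambda_j|g_j(u)|^2\le C\eta^{-1/2}\|u\|_J^2,\qquad |g_j(u)|^2\le\frac{C\|u\|_J^2}{wR^2},\tag{6}$$

$$|u_z|^2\le(1+o(1))\,\frac\varrho2\,\|u\|_J^2\qquad(z\in\mathcal G).\tag{7}$$

*If $z$ is within $\eta\ell$ of the cell boundary, then also*

$$|u_z|^2\le C\sqrt\eta\,\varrho\,\|u\|_J^2.\tag{8}$$

*Proof:* See Appendix C. ∎

### B. Position Estimator

Lemma 2 concerns the linearized model. In the true model, even a small bias on each link can accumulate across the cell. We remove the bias by adding imaginary noise, a device due to Stefanski [13].

Normalize the observations as $Y_j=(y_j-\sqrt{x_j}f(d_j))/\sqrt{\lambda_j}$. If the nodes are at $z+u_z$ and the $g_j(u)$ are small, then $Y_j=F_j(u)+Z_j/\sqrt{\lambda_j}$, where

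$$F_j(u)=\int_1^{\rho_j}t^{-\beta}dt,\qquad \rho_j=\big[(e_j+g_j(u))^{\mathsf T}(e_j+g_j(u))\big]^{1/2}.$$

This function is holomorphic in $g_j\in\mathbb C^2$ for $|g_j|<1/3$.

Let $V_{\mathbb C}$ be the complexification of $V$, with the Hermitian norm $\|\cdot\|_J$. Let $\mathsf BY$ be the minimizer over $V_{\mathbb C}$ of $\sum_j\lambda_j|Y_j-e_j^{\mathsf T}g_j(u)|^2$, and put $G(u)=\mathsf BF(u)$. Let $\Pi$ be the projection onto the convex set

$$\mathcal K=\{u\in V_{\mathbb C}:|g_j(u)|\le2C_0\eta\ \text{ for all } j\},$$

with the constant $C_0$ from Appendix D. The estimator has three steps.

1. Draw an independent standard Gaussian vector $Z'$ in $(V,\|\cdot\|_J)$.
2. Iterate $u\leftarrow\Pi\big(u-G(u)+\mathsf BY+\mathrm iZ'\big)$ from $u=0$, and call the limit $\hat u$.
3. Apply to the points $z+\operatorname{Re}\hat u_z$ the orientation-preserving similarity that sends two adjacent corner nodes to their known positions.

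Each projection is a second-order cone program.

**Lemma 3.** *For large $n$, all $\varrho\le1$, and all $p\in\mathcal U$, the iteration converges geometrically, and every backbone node has RMS error at most $(1+C\eta^{1/4})\sqrt\varrho$.*

*Proof:* See Appendix D. ∎

### C. Achievability

The remaining agents are located through barycentric coordinates, as in [14].

**Lemma 4.** *Let $r\ge1$. Suppose that, for all $p\in\mathcal U$, three nodes lie within $\eta r$ of three corners of a square of side $r$, and agent $k$ lies within $\eta r$ of the triangle with those corners. Suppose the three nodes have estimates with RMS error at most $\sigma$. For any $s>0$, new measurements of total energy $6r^{2\beta}/s^2$ locate $k$ with RMS error at most $(1+C\eta)\sigma+Cs$.*

*Proof:* Label the three nodes $1,2,3$, with node 1 at the right angle. Measure the six distances among the four nodes with energy $r^{2\beta}/s^2$ each. These distances are at most $2r$, and $f'\ge(2r)^{-\beta}$ on $[0,2r]$. Clipping each observation to the range allowed by the hypothesis and inverting $f$ gives distance estimates with RMS error at most $Cs$.

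The barycentric coordinates $\alpha$ of $p_k$ are determined by a $2\times2$ Gram system. Its entries are linear in the squared distances, and its matrix is within $C\eta r^2$ of $r^2I$. Solving the system with the estimated distances therefore gives $\hat\alpha$ with RMS error at most $Cs/r$. Project $\hat\alpha$ onto the convex set $\{\sum\alpha_j=1,\ \sum|\alpha_j|\le1+C\eta\}$, which contains $\alpha$, and put $\hat p_k=\sum\hat\alpha_j\hat p_j$. Then

$$\hat p_k-p_k=\sum_j\hat\alpha_j(\hat p_j-p_j)+\sum_j(\hat\alpha_j-\alpha_j)(p_j-p_1).$$

The vector $\hat\alpha$ is independent of the $\hat p_j$. Minkowski's inequality, applied conditionally on $\hat\alpha$ in the first sum, completes the proof. ∎

**Proposition 2.** *Let the anchors be on a grid. For large $n$, there is a nonadaptive allocation $x$ such that, for every $\varrho\le1$, the allocation $x/\varrho$ admits an estimator with MSE at most $\varrho$ for every agent and every $p\in\mathcal U$. Its sum satisfies:*

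- *$\sum x_{jk}\le(\frac8{3\pi}+o(1))A\ln n$, if $\beta=1$, the deployment is regular, and $\Delta^2=o(\ln n)$;*
- *$\sum x_{jk}=O(A\ln n)$, if $\beta>1$ and $h,\Delta$ are bounded.*

*Proof:* Use the backbone, and apply Lemma 4 with $s=\eta\sqrt\varrho$ to agents that have no estimate yet.

In the second case, $R$ is bounded. Attach every agent to its backbone square. This costs $O(A/\varrho)$, and (5) is $O(A\ln n/\varrho)$.

In the first case, $R^2=O(\ln n)$, and we may assume $h_0\to\infty$. Lay a second grid over $\Omega$, with spacing $r$ between $(h_0+\Delta)/\eta$ and twice that value. Then $r\to\infty$ and $r^2=o(\ln n)$. For each point of this grid that has an agent's nominal position within $h_0$, choose such an agent as a relay. Proceed in three steps.

1. Attach the $O(A/r^2)$ relays to the backbone, at cost $O(AR^2/(r^2\varrho))$.
2. Each nonexceptional agent in (R2) has relays at the four corners of its square. Attach it to three of them. The total cost is $O(N_ar^2/\varrho)$.
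3. Attach the $o(N_a)$ exceptional agents to the backbone, at cost $o(N_aR^2/\varrho)$.

All three costs are $o(A\ln n/\varrho)$. Since $\ln\ell=\frac12\ln n+O(1)$, (5) is at most $(1+C\sqrt\eta)\frac8{3\pi}A\ln n/\varrho$ for large $n$.

In both cases, all energies are proportional to $1/\varrho$, and every agent has RMS error at most $(1+C\eta^{1/4})\sqrt\varrho$. Run the scheme with $\varrho/(1+C\eta^{1/4})^2$ in place of $\varrho$. In the first case, let $\eta\to0$ slowly. ∎

*Proof of Theorems 1 and 2:* Proposition 1 gives all the lower bounds. The hypotheses for $E^*$ imply $\varrho\to0$, so Proposition 2 gives its upper bounds.

For $E_{\rm R}$, we may assume $\Delta>0$. Take $x$ from Proposition 2 and a point $p$ in the interior of $\mathcal U$ with distinct nodes. Apply the van Trees inequality [15] with a smooth prior on a small ball around $p$. Let $\varrho\to0$, and then shrink the ball. This gives $\mathcal P_k(p;x)\le1$. By (2), $\mathcal P_k$ is lower semicontinuous in $p$, so the bound extends to the boundary of $\mathcal U$. Hence $x/\varrho$ is feasible for the robust program for every $\varrho>0$. ∎

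## V. Broadcast Ranging

In broadcast mode, which [1] uses for the anchors, one transmission serves all receivers. Let every node $j$ transmit with energy $x_j$, so that $x_{jk}=x_j+x_k$. Let $E_{\rm B}$ be the infimum of $\sum_jx_j$ subject to $\mathcal P_k(q;x)\le\varrho$ for all $k$.

**Theorem 3.** *Let four anchors occupy the corners of $\Omega$, let $h=O(1)$, and let the distances between nodes be bounded below by a positive constant. Then $E_{\rm B}=\Theta(N_a\Lambda/(\zeta\varrho))$, where*

$$\Lambda=\begin{cases}1/\ln n,&\beta=1,\\ 1,&1<\beta<2,\\ \ln\ln n,&\beta=2,\\ \ln n,&\beta>2.\end{cases}$$

*Equal energies at all nodes attain this order.*

*Proof:* See Appendix E. ∎

*Remark 3:* Broadcasting keeps the energy per agent bounded exactly when the power-loss exponent $2\beta$ is below four. Above four, it gains at most a constant factor over pairwise ranging.

## VI. Discussions

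### A. Design Implications

In the regime of Theorem 1, $E^*$, $E_{\rm N}$, and $E_{\rm R}$ agree to leading order. Feedback therefore brings no leading-order gain, robustness has no leading-order price, and the SPEB program predicts the energy that an actual estimator needs. Only $O(N_a)$ links are required.

The law also quantifies cooperation. Without it, a typical agent in a uniform deployment is at distance $\Theta(\ell)$ from the nearest anchor and needs energy of order $\ell^2/\varrho$. Cooperation in free space saves a factor of order $n/\ln n$. Additional anchors then help only slowly: halving the energy requires reducing the number of agents per anchor from $n$ to $\sqrt n$.

### B. Scope of the Results

We obtain the exact constant only for pairwise ranging in free space. For $\beta>1$, long links are inefficient, and we expect the constant to depend on the local arrangement of nodes. Theorem 3 concerns the SPEB program at the nominal positions, and we do not claim its upper bounds for the true MSE. As in [1], measurements do not interfere and only ranging energy is counted.

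## VII. Conclusion

We determined the minimum energy for localizing a large planar network by pairwise ranging in free space, including its leading constant. No allocation, feedback rule, or anchor placement avoids the logarithm of the number of agents per anchor, and a fixed backbone attains the limit. Under SPEB constraints, broadcasting removes the logarithmic growth when the power-loss exponent is below four.

## Appendix A: Proof of Lemma 1

Let $\phi=\phi_0*\phi_0$, where $\phi_0\ne0$ is real, smooth, radial, and supported in the disc of radius $1/2$. The Fourier transform $\hat\phi(|\omega|)$ is nonnegative. Normalize it so that $\int_0^\infty t^3\hat\phi(t)\,dt=1$. Define

$$K_1=-\Big(\tfrac83\nabla\nabla^{\mathsf T}+8\,\nabla^\perp\nabla^{\perp\mathsf T}\Big)\phi,\qquad K(z)=\int_{r_0}^{r_1}K_1(z/r)\,\frac{dr}r .$$

The support and derivative bounds follow directly. With $P_\omega$ the projection onto $\omega$,

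$$\hat K(\omega)=\frac{\psi(|\omega|)}{|\omega|^2}\Big(\tfrac83P_\omega+8(I-P_\omega)\Big),\qquad\psi(t)=\int_{r_0}^{r_1}(rt)^4\hat\phi(rt)\frac{dr}r .$$

Here $0\le\psi\le1$ and $\int_0^\infty\psi\,dt/t=\ln(r_1/r_0)$. Thus $K$ is positive definite, and

$$\operatorname{tr}K(0)=\frac1{2\pi}\cdot\frac{32}3\ln\frac{r_1}{r_0}=T .$$

Rotational symmetry gives $K(0)=\frac T2I$, and positive definiteness gives $\|K\|\le T$.

Let $\vartheta$ be the angle between $\omega$ and $e$, and let $\langle\cdot\rangle$ denote the average over $\vartheta$. Since $|e^{\mathrm i\omega\cdot a}-e^{\mathrm i\omega\cdot b}|\le d\,|\omega\cdot e|$, Plancherel's theorem gives

$$\int|De|^2dz\le\frac{d^2}{2\pi}\Big\langle\cos^2\vartheta\,\Big(\tfrac{64}9\cos^2\vartheta+64\sin^2\vartheta\Big)\Big\rangle\int_0^\infty\psi^2\frac{dt}t .$$

The average equals $\frac{64}9\cdot\frac38+64\cdot\frac18=\frac{32}3$, and $\psi^2\le\psi$. This proves the first bound in (4). For the Frobenius norm, the average is $\frac12(\frac{64}9+64)\le4\cdot\frac{32}3$, which proves the second. ∎

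## Appendix B: Proof of Proposition 1

*Test directions.* Apply Lemma 1 with $r_0=(1+h+\Delta)/\eta$ and $r_1=\eta L/\sqrt{N_b}$. Then $T=(\frac8{3\pi}+o(1))\ln n$. Let $\Omega'$ be the set of points of $\Omega$ farther than $2r_1$ from every anchor, so that $|\Omega'|\ge(1-4\pi\eta^2)A$.

For $z\in\Omega'$, define

$$v^{z,\nu}_j=K(q_j-z)\,\nu .$$

This displacement vanishes at the anchors. If $k=k(z)$ is an agent with $|q_k-z|\le h$, then

$$\sum_\nu\nu\cdot v_k^{z,\nu}=\operatorname{tr}K(q_k-z)\ge T-C.\tag{9}$$

For displacements $u$ of the agents, put

$$\|u\|_*=\max\Big\{\max_k\frac{|u_k|}\Delta,\ \max_{j\ne k}\frac{|u_j-u_k|}{\eta|q_j-q_k|}\Big\}.$$

Suppose $u=0$ or $\|u\|_*\le1$, and let $p=q+u\in\mathcal U$. We claim that every pair of nodes satisfies

$$\int_{\Omega'}\sum_\nu\xi(d_{jk})\big(e_{jk}\cdot(v_j^{z,\nu}-v_k^{z,\nu})\big)^2dz\le(1+C\eta)T,\tag{10}$$

with $d_{jk}$ and $e_{jk}$ evaluated at $p$. If one node is an anchor and $|q_j-q_k|<r_1$, the integrand vanishes. In all other cases $|u_j-u_k|\le\eta|q_j-q_k|$, using $\Delta\le\eta r_1$ for pairs that contain an anchor. The direction $e_{jk}$ is then within $2\eta$ of its nominal value, and $d_{jk}\ge(1-\eta)|q_j-q_k|$. The claim follows from (4) and $\xi(d)d^2\le1$.

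*The nominal program.* Let $x$ be feasible with total energy $E$, and put $I(z)=\sum_\nu(v^{z,\nu})^{\mathsf T}Jv^{z,\nu}$. By (2), (9), and Cauchy–Schwarz, $(T-C)^2\le\varrho I(z)$. By (10), $\int_{\Omega'}I\le(1+C\eta)TE$. Therefore

$$(1+C\eta)E\ge|\Omega'|\,\frac{(T-C)^2}{T\varrho}.$$

Letting $n\to\infty$ and then $\eta\to0$ proves the bound on $E_{\rm N}$.

*A common prior.* An adaptive protocol may react to the true configuration, so all directions must be tested under one prior. Choose $\sigma$ with $\varrho=o(\sigma^2)$ and $\sigma^2\ln N_a=o(\Delta^2)$. Let $U$ be a centered Gaussian field with covariance $(\sigma^2/T)K(a-b)$. Write $u=(U(q_k))_k=M\theta$, where $k$ runs over the agents, $\theta$ is standard Gaussian, and $M$ is injective. Then

$$v^{z,\nu}=\frac T{\sigma^2}\,\mathbb E\big[u\,(\nu\cdot U(z))\big]=M\alpha\quad\text{for some }\alpha\text{ with }|\alpha|\le T/\sigma .$$

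Lemma 1 also gives $\|v^{z,\nu}\|_*\le CT/\Delta$.

Each of the $O(N_a^2)$ ratios defining $\|u\|_*$ is the norm of a centered planar Gaussian vector with second moment at most $C\sigma^2/\Delta^2$. Hence $\mathbb P(\|u\|_*\le\frac12)\to1$.

Let $\chi(t)=\min\{1,2(1-t)_+\}$. Take the prior density $\mu(\theta)$ proportional to the standard Gaussian density times $\chi(\|M\theta\|_*)^2$. It is supported on $\{\|u\|_*\le1\}$, and its normalizing constant is at least $1/2$ for large $n$. Since $\chi$ is 2-Lipschitz,

$$\mathbb E_\mu(\partial_\alpha\ln\mu)^2\le C\big(|\alpha|^2+\|M\alpha\|_*^2\big)\le CT^2/\sigma^2 .$$

*Adaptive protocols.* Take a feasible protocol with expected energy at most $E$ on $\mathcal U$. We may project each estimate onto its uncertainty disc, so the errors are bounded. Let $P_\theta$ be the likelihood of the transcript when $p=q+M\theta$.

The rules for choosing pairs and energies do not depend on $\theta$. Thus

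$$\partial_\alpha\ln P_\theta=\sum_t\sqrt{x_t}\;\partial_\alpha f(d_t)\,Z_t,$$

where $x_t$, $d_t$, and $Z_t$ are the energy, distance, and noise in round $t$. Given $\theta$, this is a sum of martingale differences. It has mean zero and second moment $\mathbb E_\theta\sum_tx_t(\partial_\alpha f(d_t))^2$.

Let $I(z)$ be this second moment, averaged over $\mu$ and summed over $\nu$. The bound (10) holds for every pair and every $\theta$ in the support of $\mu$, so again $\int_{\Omega'}I\le(1+C\eta)TE$.

Integration by parts in $\theta$, as in the van Trees inequality [15], gives

$$\nu\cdot v_k^{z,\nu}=\mathbb E\big[\nu\cdot(\hat p_k-p_k)\;\partial_\alpha\ln(\mu P_\theta)\big].$$

Sum over $\nu$ with $k=k(z)$, and use (9) and Cauchy–Schwarz to obtain

$$(T-C)^2\le\varrho\,\big(I(z)+CT^2/\sigma^2\big).$$

Since $\varrho=o(\sigma^2)$, this gives $I(z)\ge(1-o(1))T^2/\varrho$, uniformly in $z$. Integrate over $\Omega'$ and conclude as before. ∎

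## Appendix C: Proof of Lemma 2

For a field $u$ with strain $\epsilon=\frac12(\nabla u+\nabla u^{\mathsf T})$, define

$$W=\tfrac38(\epsilon_{11}^2+\epsilon_{22}^2)+\tfrac14\epsilon_{11}\epsilon_{22}+\tfrac12\epsilon_{12}^2,\qquad\mathcal E_S=\int_SW .$$

The quantity $W$ is the mean of $(e^{\mathsf T}\epsilon e)^2$ over the two axis directions and the two diagonal directions. We write $\mathcal E$ for the integral over the whole cell.

We use two standard facts for a square $S$ of side $s$ [16, Secs. 11.2 and 4.9]. *Korn's inequality* states that for $u\in H^1(S)$ there is an infinitesimal rigid motion $a$ with

$$s^{-2}\|u-a\|_{L^2(S)}^2+\|\nabla(u-a)\|_{L^2(S)}^2\le C\mathcal E_S.\tag{11}$$

The *discrete Sobolev inequality* states that a continuous function $v$ that is bilinear on each square of a grid of spacing $R$ in $S$ satisfies

$$\|v\|_{L^\infty(S)}^2\le C\big(1+\ln(s/R)\big)\big(s^{-2}\|v\|_{L^2(S)}^2+\|\nabla v\|_{L^2(S)}^2\big).\tag{12}$$

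*Comparison with the continuum.* Extend $u$ bilinearly to each grid square $S$. In centered coordinates, $u$ is an affine field plus $b\,z_1z_2/R$ for some $b\in\mathbb R^2$. Let $W_0$ be the value of $W$ for the affine part.

The term with $b$ leaves the diagonal strains unchanged. It changes the horizontal side strains by $\pm b_1/2$ and the vertical ones by $\pm b_2/2$. Hence the six links of $S$ contribute $w_SR^2(W_0+|b|^2/16)$ to $\|u\|_J^2$. Direct integration gives $\mathcal E_S=R^2(W_0+|b|^2/24)$. Therefore

$$\|u\|_J^2\ge\sum_Sw_S\,\mathcal E_S\ge w\,\mathcal E.\tag{13}$$

*Proof of (6).* Take $a$ from (11) on the whole cell. For piecewise bilinear fields, the $L^2$ norm is equivalent to $R$ times the $\ell^2(\mathcal G)$ norm. Since $u\in V$ is orthogonal to $a$, both $\|u\|_{L^2}$ and $\|a\|_{L^2}$ are at most $C\|u-a\|_{L^2}$. Also $\|\nabla a\|_{L^2}\le C\ell^{-1}\|a\|_{L^2}$. Thus

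$$\ell^{-2}\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2\le C\mathcal E.\tag{14}$$

For a link of $S$, we have $R^2|g_j(u)|^2\le C\int_S|\nabla u|^2$. Together with (13) and (14), this gives (6).

*Proof of (8).* The point $z$ lies in a grid-aligned square $S$ inside the cell whose side is between $\eta\ell$ and $2\eta\ell$ and whose grid squares all have weight $w/\sqrt\eta$. Take $a$ from (11) on $S$. By (12), $|u_z-a(z)|^2\le C\mathcal E_S\ln\ell$. By (11) and (14),

$$|a(z)|^2\le C(\eta\ell)^{-2}\|a\|_{L^2(S)}^2\le C\eta^{-2}\mathcal E .$$

Now (13) gives $|u_z|^2\le C(\sqrt\eta\ln\ell+\eta^{-2})\|u\|_J^2/w$, which implies (8) for large $n$.

*Proof of (7).* By (8), it suffices to treat $z$ farther than $\eta\ell$ from the boundary. In this step only, identify $\mathbb R^2$ with $\mathbb C$ and use polar coordinates $(r,\vartheta)$ about $z$. Put $\varphi=\operatorname{Re}\partial u$ and $\gamma=\bar\partial u$, so that $W=\varphi^2+\frac12|\gamma|^2$.

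Let $\langle\cdot\rangle$ denote the average over the circle of radius $r$, and define

$$m(r)=\langle u\rangle,\qquad m_2(r)=\langle e^{2\mathrm i\vartheta}\bar u\rangle .$$

We have $\partial=\frac12e^{-\mathrm i\vartheta}(\partial_r-\frac{\mathrm i}r\partial_\vartheta)$, and $\bar\partial$ is its conjugate. Integration by parts in $\vartheta$ gives, for almost every $r$,

$$\begin{aligned}A_1&:=\langle e^{\mathrm i\vartheta}\varphi\rangle=\tfrac14\big(m'+m_2'+2m_2/r\big),\\ A_2&:=\langle e^{-\mathrm i\vartheta}\gamma\rangle=\tfrac12m',\\ A_3&:=\langle e^{3\mathrm i\vartheta}\bar\gamma\rangle=\tfrac12\big(m_2'-2m_2/r\big).\end{aligned}$$

Hence $\Psi=m+\frac23m_2$ satisfies $\Psi(0)=u_z$ and

$$\Psi'=\tfrac43A_1+\tfrac43A_2+\tfrac23A_3 .$$

Since $\varphi$ is real, Bessel's inequality gives $\langle W\rangle\ge2|A_1|^2+\frac12|A_2|^2+\frac12|A_3|^2$. By Cauchy–Schwarz,

$$|\Psi'|^2\le\Big(\tfrac89+\tfrac{32}9+\tfrac89\Big)\langle W\rangle=\tfrac{16}3\langle W\rangle .$$

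By (14), some $r_*\in[\eta\ell/2,\eta\ell]$ satisfies $|\Psi(r_*)|\le\frac53\langle|u|\rangle\le C\eta^{-1}\sqrt{\mathcal E}$. The strain is affine on each grid square, so $\sup W\le C\mathcal E/R^2$ and $\int_0^R|\Psi'|\,dr\le C\sqrt{\mathcal E}$. Finally, $2\pi\int_R^{r_*}\langle W\rangle\,r\,dr\le\mathcal E$, so Cauchy–Schwarz gives

$$\int_R^{r_*}|\Psi'|\,dr\le\Big(\frac8{3\pi}\,\mathcal E\ln\ell\Big)^{1/2}.$$

Adding the three terms yields $|u_z|^2\le(1+o(1))\frac8{3\pi}\mathcal E\ln\ell$. By (13) and the definition of $w$, this is (7). ∎

## Appendix D: Proof of Lemma 3

*Choice of frame.* Let $\mathsf g$ be the orientation-preserving isometry that minimizes $\sum_z|\mathsf g(p_z)-z|^2$, and put $u^*_z=\mathsf g(p_z)-z$. The first-order conditions say that $u^*\in V$.

With $\bar z$ the center of the cell, the rotation angle of $\mathsf g$ is, up to sign, the argument of the vector

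$$\Big(\sum_z(z-\bar z)\cdot p_z,\ \sum_z(z-\bar z)^\perp\cdot p_z\Big).$$

Since $|p_z-z|\le\eta R$, this angle is $O(\eta)$. Thus $|g_j(u^*)|\le C_0\eta$ for a constant $C_0$, which we use in the definition of $\mathcal K$.

Equip the data space with the norm $(\sum\lambda_j|Y_j|^2)^{1/2}$. The map $u\mapsto(e_j^{\mathsf T}g_j(u))_j$ is then an isometric embedding, and $\mathsf B$ is its adjoint. Distances are invariant under $\mathsf g$. Consequently, $\mathsf BY-G(u^*)$ is standard Gaussian in $(V,\|\cdot\|_J)$.

*Contraction.* The estimates of Lemma 2 extend to $V_{\mathbb C}$ by separating real and imaginary parts. On $\mathcal K$, the gradient of $F_j$ with respect to $g_j$ is within $C\eta$ of $e_j$. By (6),

$$\|G'(u)-I\|\le\delta:=C\eta^{3/4}\le\tfrac12\qquad(u\in\mathcal K).$$

For each $b\in V_{\mathbb C}$, the map $u\mapsto\Pi(u-G(u)+b)$ is therefore a contraction of $\mathcal K$. Its fixed point $\Phi(b)$ is Lipschitz in $b$, and $\Phi(G(u^*))=u^*$.

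If $\Phi(b)$ is interior to $\mathcal K$, then $G(\Phi(b))=b$. Near such a point $b$, the map $\Phi$ is thus the holomorphic inverse of $G$, and $\|\Phi'\|\le(1-\delta)^{-1}$.

*Martingale representation.* Let $B_t=B_t^{(1)}+\mathrm iB_t^{(2)}$, where $B^{(1)}$ and $B^{(2)}$ are independent standard Brownian motions in $(V,\|\cdot\|_J)$. Put

$$u_t=\Phi(G(u^*)+B_t).$$

Then $u_1$ has the law of $\hat u$. Let $\tau$ be the first time that $u_t$ leaves the interior of $\mathcal K$. Because $\Phi$ is holomorphic, the second-order term in Itô's formula vanishes:

$$u_{t\wedge\tau}-u^*=\int_0^{t\wedge\tau}\Phi'\,dB .$$

For any complex linear functional $\mathsf l$, the real and imaginary parts of $\mathsf l(u_{t\wedge\tau}-u^*)$ are therefore continuous martingales. Their quadratic variations at time 1 are at most $\|\mathsf l\|^2/(1-\delta)^2$.

First take for $\mathsf l$ the coordinates of the $g_j$. By (6), the quadratic variations are at most $C/(wR^2)$. Exit from the interior of $\mathcal K$ requires one of these $O(\ell^2)$ martingales to reach $C_0\eta/2$ in absolute value. The exponential martingale inequality gives

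$$\mathbb P(\tau\le1)\le C\ell^2\exp(-c\,\eta^2R^2w)\le C\ell^{\,2-10/\varrho}.$$

The last step uses $w\ge(\ln\ell)/\varrho$ and $\eta R\ge C_1$, with $C_1$ large. Every $u\in\mathcal K$ has mean zero and hence $|u_z|\le C\ell$. The event $\{\tau\le1\}$ thus contributes at most $C\ell^{\,4-10/\varrho}\le C\varrho/\ell$ to the MSE, for all $\varrho\le1$.

Next take $\mathsf l(u)=\nu\cdot u_z$, and write $\varepsilon_z=\operatorname{Re}\hat u_z-u^*_z$. Summing over $\nu$ and using (7) gives

$$\mathbb E|\varepsilon_z|^2\le\frac{(1+o(1))\,\varrho}{(1-\delta)^2}.$$

At the corners, (8) gives $\mathbb E|\varepsilon_z|^2\le C\sqrt\eta\,\varrho$.

*Alignment.* Let $z_0,z_1$ be the two corners used in step 3, and let $\hat{\mathsf g}$ be the inverse of the similarity applied there. The difference $\hat{\mathsf g}-\mathsf g$ is complex-affine and equals $\varepsilon_{z_0}$ and $\varepsilon_{z_1}$ at these corners. It is therefore at most $C(|\varepsilon_{z_0}|+|\varepsilon_{z_1}|)$ at every $p_z$.

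Since $\hat u\in\mathcal K$, the scale factor of $\hat{\mathsf g}$ is $1+O(\eta)$. Also $\hat{\mathsf g}(\hat p_z)=\mathsf g(p_z)+\varepsilon_z$. It follows that

$$|\hat p_z-p_z|\le(1+C\eta)|\varepsilon_z|+C\big(|\varepsilon_{z_0}|+|\varepsilon_{z_1}|\big).$$

Minkowski's inequality completes the proof. ∎

## Appendix E: Proof of Theorem 3

### Lower bounds

Let $E=\sum_jx_j$. The separation assumption ensures that a disc of radius $r\ge1$ contains $O(r^2)$ nodes.

For $\beta<2$, use $\mathcal P_k\ge4/\operatorname{tr}J_{kk}$ and

$$\sum_k\operatorname{tr}J_{kk}\le2E\max_j\sum_k\xi(d_{jk}).$$

The last sum is $O(\ln n)$ for $\beta=1$ and $O(1)$ for $\beta>1$. This gives the first two cases.

For $\beta>2$, repeat the nominal argument of Appendix B. By (4), a unit-energy broadcast from $j$ contributes at most $T\sum_k\xi(d_{jk})d_{jk}^2\le CT$ to $\int I$. Hence $E\ge cAT/\varrho$.

For $\beta=2$, use the kernel

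$$K(z)=\int_2^{L/10}K_1(z/r)\,\frac{dr}{r\ln r}$$

with $r_1=L/10$. Now $T:=\operatorname{tr}K(0)\asymp\ln\ln n$ and $\|\nabla K\|\le C$, so (9) still holds. The corresponding spectral weight satisfies $\int\psi\,dt/t\asymp T$. Splitting its defining integral at $r=t^{-1/2}$ for small $t$ shows that $\psi(t)\le C/\ln(2+1/t)$ for all $t>0$. Moreover,

$$\sum_k\xi(d_{jk})\min(4,t^2d_{jk}^2)\le Ct^2\ln(2+1/t).$$

By Plancherel's theorem, a unit-energy broadcast contributes at most

$$C\int_0^\infty\psi^2\ln(2+1/t)\,\frac{dt}t\le CT$$

to $\int I$. Again $E\ge cAT/\varrho$.

### Upper bounds

Write $\epsilon_{jk}=e_{jk}\cdot(u_j-u_k)$ and $Q=\sum_{\{j,k\}}\xi(d_{jk})\epsilon_{jk}^2$. Equal energies $x$ give $u^{\mathsf T}Ju=2xQ$. By (2), it suffices to prove $|u_k|^2\le C\Lambda Q$.

Let $s_0$ be a large constant, and let $S\subseteq\Omega$ be a square of side $s\ge s_0$. It contains $\Theta(s^2)$ nodes. Let $a_S$ be the least-squares fit of an infinitesimal rigid motion to $u$ on these nodes, and put

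$$\omega_S^2=s^{-2}\sum_{k\in S}|u_k-a_S(q_k)|^2 .$$

If $S$ and $S'$ have comparable sides and share a square of comparable side, comparison on the shared nodes gives

$$|a_S-a_{S'}|\le C(\omega_S+\omega_{S'})\quad\text{within distance }O(s)\text{ of }S.\tag{15}$$

Let $Q(S)$ be the part of $Q$ due to pairs in $S$. Let $Q_t(S)$ be the part due to those pairs with $ct\le d_{jk}\le2t$.

*Step 1: One scale.* Pick three reference nodes independently and uniformly from the subsquares of side $s/10$ at three corners of $S$. Their triangle has area at least $cs^2$. Some infinitesimal rigid motion $a$ therefore matches $u$ at these nodes up to $C$ times the sum of their three values $|\epsilon_{jk}|$.

Every node $k\in S$ forms a triangle of area at least $cs^2/3$ with two of the reference nodes. Its distances to them are of order $s$, and the angle between them is bounded away from $0$ and $\pi$. So $|u_k-a(q_k)|$ is at most $C$ times the sum of five values $|\epsilon|$, all on pairs of length comparable to $s$. Squaring, summing over $k$, and averaging over the reference nodes gives

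$$\omega_S^2\le Cs^{2\beta-4}Q_s(S).\tag{16}$$

*Step 2: Smaller scales.* Let $t=2^{-i}s\ge s_0$. Cover $S$ by its subsquares $S'$ of side $t$ with corners on the grid of spacing $t/2$. Take a subordinate partition of unity $\chi_{S'}$ with gradients $O(1/t)$, and set $\bar u=\sum\chi_{S'}a_{S'}$.

Let $\bar\omega_{S'}$ be the sum of $\omega$ over the subsquares that overlap $S'$. By (15), on $S'$,

$$|\bar u-a_{S'}|+t\,|\nabla(\bar u-a_{S'})|\le C\bar\omega_{S'} .$$

Hence $\mathcal E_S(\bar u)\le C\sum\omega_{S'}^2$. By (11), there is $a$ with $\|\bar u-a\|_{L^2(S)}^2\le Cs^2\sum\omega_{S'}^2$. For each $S'$,

$$\sum_{k\in S'}|u_k-a(q_k)|^2\le Ct^2\omega_{S'}^2+C\|a_{S'}-a\|_{L^2(S')}^2\le Ct^2\bar\omega_{S'}^2+C\|\bar u-a\|_{L^2(S')}^2 .$$

Summing over $S'$ and applying (16) gives $\omega_S^2\le Ct^{2\beta-4}Q_t(S)$.

Take $t=s$ if $\beta<2$ and $t\asymp s_0$ if $\beta>2$. If $\beta=2$, average over all $t$, noting that each pair occurs in boundedly many $Q_t(S)$. We obtain

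$$\omega_S^2\le C\,\Gamma(s)\,Q(S),\qquad\Gamma(s)=\begin{cases}s^{2\beta-4},&\beta<2,\\1/\ln s,&\beta=2,\\1,&\beta>2.\end{cases}\tag{17}$$

*Step 3: Chaining.* Fix a node $k$. By symmetry, assume $q_k\in[0,L/2]^2$. For $s_i=2^is_0\le L/3$, let

$$S_i=q_k+[s_i/2,\,3s_i/2]^2 .$$

These squares have bounded overlap. The bound (15) applies to consecutive squares, and to the last square and $\Omega$.

Let $Q^{(i)}$ be the part of $Q$ due to pairs $\{k,j\}$ with $j\in S_i$. For these pairs,

$$e_{kj}\cdot(u_k-a_{S_i}(q_k))=\epsilon_{kj}+e_{kj}\cdot(u_j-a_{S_i}(q_j)),$$

and $\sum_je_{kj}e_{kj}^{\mathsf T}\succeq cs_i^2I$. Hence

$$|u_k-a_{S_i}(q_k)|^2\le C\omega_{S_i}^2+Cs_i^{2\beta-2}Q^{(i)} .$$

Telescoping with (15), and then using (17) and Cauchy–Schwarz, gives

$$|u_k-a_\Omega(q_k)|^2\le Cs_i^{2\beta-2}Q^{(i)}+CQ\sum_{i'\ge i}\Gamma(s_{i'}).$$

For $\beta>1$, take $i=0$. The right side is then at most $C\Lambda Q$.

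For $\beta=1$, there are $\Theta(\ln n)$ indices with $s_i\ge\sqrt L$. One of them has $Q^{(i)}\le CQ/\ln n$, and for it the last sum is $O(1/L)$. The right side is again at most $C\Lambda Q$.

Applying this estimate to the four anchors, where $u=0$, gives $|a_\Omega|^2\le C\Lambda Q$ on $\Omega$. Therefore $|u_k|^2\le C\Lambda Q$ for every agent. ∎
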